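\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\der}{\partial}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Unique and Lipschitz stable determination of polyhedral conductivity inclusions from one arbitrary boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
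We study the recovery of a three-dimensional polyhedral inclusion of known conductivity from one pair of Cauchy data. The voltage is any nonconstant function and the current is observed on any open part of the boundary. For polyhedra of arbitrary shape we prove local uniqueness and local Lipschitz stability. We prove global uniqueness, and global Lipschitz stability on compact classes, within a family that contains all convex polyhedra, all polyhedra with three edges at each vertex, and almost every linear image of any given polyhedron. Nothing is assumed on the size of the inclusion or on the singularities of the potential.
\end{abstract}

\section{Introduction}
This paper deals with the inverse problem of finding a polyhedron $D$ inside a conductor $\om\subset\RR^3$ by means of a single electrostatic experiment. The potential solves
\begin{equation}\label{eq}
\dive(\gamma_D\nabla u)=0\ \text{ in }\om,\qquad u=f\ \text{ on }\der\om,\qquad \gamma_D=1+(k-1)\chi_D,
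\end{equation}
where $k\neq1$ is a known positive constant, and the current $\der_\nu u$ is observed on an open portion $\Sigma$ of $\der\om$.

Aspri, Beretta, Francini and Vessella \cite{ABFV} proved that $D$ depends in a Lipschitz way on the whole local Dirichlet-to-Neumann map, and pointed out that the case of finitely many measurements was open. We show that one measurement is enough, \emph{whatever nonconstant voltage $f$ is applied}. The local form of this statement holds for all polyhedra. The global form holds under a condition on the vertices which is satisfied by convex polyhedra, by simple polyhedra (convex or not) and by generic polyhedra of every combinatorial type.

The question goes back to Friedman and Isakov \cite{FI}, who obtained uniqueness for convex polyhedra with $\operatorname{diam}D<\dist(D,\der\om)$. Barcel\'o, Fabes and Seo \cite{BFS} removed this size condition at the price of a specially constructed current. In the plane, two suitable currents determine a polygon \cite{Seo}, with Lipschitz stability \cite{Hanke}. Arbitrary data are known to suffice for balls \cite{KS1}. Stability of logarithmic type from one measurement was studied in \cite{LT} for convex polygons. For convex polyhedra, Tsou \cite{Tsou} proved a double-logarithmic estimate, assuming that the leading singular coefficients of $u$ at edges and vertices do not vanish.

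More recently, Harrach \cite{Harrach} showed that a generic current identifies all piecewise polynomial conductivities on polyhedral partitions. For finite-dimensional families of $W^{2,\infty}$ conductivities, Lipschitz stability from one random current is proved in \cite{ASS}. These theorems allow much more general unknowns, but they exclude an unspecified set of inputs, and so give no information on a prescribed experiment. As far as we know, uniqueness for arbitrary data without a size condition, and Lipschitz stability from one arbitrary measurement, are new even for convex polyhedra.

The difficulty with arbitrary data is that the potential may continue harmonically across edges, which are then invisible to any argument based on singularities. This can really happen, at all the edges at once (Proposition \ref{example}). We deal with it by studying the radius of convergence of the Taylor series of the potential as a function of the base point. This function has no positive local minima, and at an invisible edge it decreases in a rotationally symmetric set of directions. Both facts lead to extremal arguments that do not involve the size of $\om$.

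Several ingredients come from earlier work. The reflection across a face, and the rotational symmetry it produces at an invisible edge, are the basis of \cite{FI,BFS}. The link between nonuniqueness and harmonic continuation is developed in \cite{AI}, and Section \ref{mixed} is close in spirit to the reflection arguments for polyhedral scatterers \cite{AR}. We use the distributed shape derivative of \cite{BMPS,ABFV}, and we pass from an injective derivative to a Lipschitz estimate by compactness, as in \cite{Bou,Hanke}.

Two limitations should be stated. Our stability constants are not explicit. Moreover, global uniqueness for arbitrary data remains open for polyhedra having a vertex of none of the three types in Definition \ref{adm}. For them we only prove that the measurement leaves finitely many possibilities in each compact class.

The paper is organized as follows. Section \ref{sec2} contains the assumptions and the main results. In Section \ref{sec3} we study the continuation of the potential across faces, edges and vertices. Uniqueness is proved in Section \ref{sec4}, injectivity of the shape derivative in Section \ref{sec5}, and stability in Section \ref{sec6}. The appendices contain the series expansions we use and an example.

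\section*{Notation}
We write $B_r(x)$ for the open ball of center $x$ and radius $r$, $\Sph$ for the unit sphere, $\conv$ for the convex hull and $d_H$ for the Hausdorff distance. Interior points of faces and edges are understood in the relative sense. A convex cone is \emph{pointed} if it contains no line. A \emph{Killing field} is a vector field $Y(x)=y_0+y_1\times x$, which we identify with the operator $Y\cdot\nabla$.

\section{Assumptions and main results}\label{sec2}
\subsection{Assumptions on the inclusion and on the conductor}
Throughout, $\om\subset\RR^3$ is a bounded Lipschitz domain with connected boundary, $\Sigma\subset\der\om$ is open and nonempty, and $k>0$, $k\ne1$.

\begin{definition}
A \emph{polyhedron} is the closure $D$ of a bounded Lipschitz domain whose boundary is connected and is a finite union of closed simple plane polygons (the faces). Two faces meet, if at all, in common sides (the edges) and common vertices. All angles of the faces and all dihedral angles are different from $\pi$.
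\end{definition}

Any genus is allowed. We always assume $D\subset\om$. The two \emph{phases} $\Int D$ and $\om\setminus D$ are connected, and so is the union of the edges. Near $x\in\der D$ the set $D$ coincides with $x+C_x$, where $C_x$ is a cone with connected interior and connected complement.

\begin{definition}\label{adm}
A polyhedron is \emph{admissible} if each vertex $O$ satisfies at least one of the following conditions:
\begin{description}
\item[(V1)] the cone $C_O$, or the closure of its complement, is convex;
\item[(V2)] exactly three edges meet at $O$;
\item[(V3)] the dihedral angles of the edges meeting at $O$ are irrational multiples of $\pi$.
\end{description}
\end{definition}

\begin{remark}
Convex polyhedra satisfy (V1). Simple polyhedra, such as prisms over arbitrary polygons, satisfy (V2). If $D$ is any polyhedron, then $MD$ satisfies (V3) at all vertices for almost every invertible matrix $M$, because the cosine of each dihedral angle of $MD$ is an analytic, nowhere locally constant function of $M$.
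\end{remark}

We write $D_j\to D$ if, for large $j$, there is a bijection between the vertices of $D_j$ and those of $D$ which preserves edges and faces, and the vertices of $D_j$ converge to the corresponding vertices of $D$. A class $\mathfrak D$ of polyhedra contained in $\om$ is \emph{compact} if each sequence in $\mathfrak D$ has a subsequence converging to an element of $\mathfrak D$. This assumption plays the role of the non-degeneracy bounds of \cite{ABFV}. The class may contain several combinatorial types.

\subsection{The boundary measurement}
Let $H^{1/2}_{co}(\Sigma)$ be the space of functions in $H^{1/2}(\der\om)$ supported in $\Sigma$. If $f\in H^{1/2}(\der\om)$ and $u$ solves \eqref{eq}, the current on $\Sigma$ is the functional
\[
\langle\Lambda_Df,g\rangle=\int_\om\gamma_D\nabla u\cdot\nabla w\,dx,\qquad g\in H^{1/2}_{co}(\Sigma),
\]
where $w\in H^1(\om)$ has trace $g$. Its dual norm is denoted by $\|\cdot\|_\Sigma$. The voltage $f$ may or may not be supported in $\Sigma$. To state estimates that are uniform in $f$ we set
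\[
\mathfrak F_N=\Big\{f\in H^{1/2}(\der\om):\ f\ne0,\ \int_{\der\om}f=0,\ \|f\|_{H^{1/2}(\der\om)}\le N\|f\|_{L^2(\der\om)}\Big\}.
\]
Up to an additive constant, each nonconstant $f$ belongs to some $\mathfrak F_N$.

\subsection{The main results}
\begin{theorem}\label{uniq}
Let $D_0,D_1\subset\om$ be admissible polyhedra and let $f\in H^{1/2}(\der\om)$ be nonconstant. If $\Lambda_{D_0}f=\Lambda_{D_1}f$, then $D_0=D_1$.
\end{theorem}

\begin{theorem}\label{stab}
Let $\mathfrak D$ be any compact class of polyhedra and let $N>0$. There exist $C,\delta_0>0$, depending only on $\om,\Sigma,k,\mathfrak D$ and $N$, such that
\begin{equation}\label{lip}
d_H(\der D_0,\der D_1)\le C\,\frac{\|\Lambda_{D_0}f-\Lambda_{D_1}f\|_\Sigma}{\|f\|_{H^{1/2}(\der\om)}}
\end{equation}
for every $f\in\mathfrak F_N$ and all $D_0,D_1\in\mathfrak D$ with $d_H(\der D_0,\der D_1)\le\delta_0$. If the elements of $\mathfrak D$ are admissible, then \eqref{lip} holds for all $D_0,D_1\in\mathfrak D$.
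\end{theorem}

In particular, only finitely many elements of any compact class are compatible with a given nontrivial measurement. The next statement, proved in Appendix \ref{appB}, shows that all the edges can be invisible, and that $k$ must be known in Theorem \ref{uniq}. For balls with unknown conductivity, see \cite{KS2}.

\begin{proposition}\label{example}
Let $Q$ be a cube, $D\subset\Int Q$ a polyhedron and $k>1$. There exist $k'>1$, a domain $\om\supset Q$ and a nonconstant $f$ for which the potentials of $1+(k-1)\chi_D$ and of $1+(k'-1)\chi_Q$ coincide in $\om\setminus Q$.
\end{proposition}

The proofs of the theorems consist of the following steps.
\begin{enumerate}
\item For an admissible polyhedron, the potential is singular along all the edges or along none (Corollary \ref{dich}).
\item Two polyhedra with the same data coincide in each of the three resulting cases.
\item For every polyhedron, an infinitesimal deformation that leaves the measurement unchanged moves no edge (Proposition \ref{inj}).
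\item Compactness turns these facts into \eqref{lip}.
\end{enumerate}

\section{Some results on the continuation of the potential}\label{sec3}
In this section $D$ is any polyhedron and $u$ is a nonconstant solution of \eqref{eq}. We denote by $u^i$ and $u^e$ its restrictions to $\Int D$ and $\om\setminus D$.

\subsection{The radius of continuation}
Let $R$ be the reflection in the plane of a face. On the face, $u^e-u^i\circ R$ vanishes and $u^e+ku^i\circ R$ has zero normal derivative. By Schwarz reflection, $u^e$ and $u^i$ extend harmonically across the interior of the face, and
\begin{equation}\label{refl}
u^i=a\,u^e+b\,u^e\circ R,\qquad u^e=a'u^i+b'u^i\circ R,
\end{equation}
where $a=\frac{k+1}{2k}$, $b=\frac{k-1}{2k}$, $a'=\frac{1+k}2$, $b'=\frac{1-k}2$ are all nonzero. Since edges do not disconnect open sets, \eqref{refl} also gives unique continuation from open sets for solutions of \eqref{eq}.

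A point $x\in\der D$ is \emph{regular} if $u^e$ and $u^i$ extend harmonically to a small ball about $x$. The two extensions are the \emph{germs} at $x$. Points of $\om\setminus\der D$ are also called regular, and have the single germ $u$. The remaining points form the closed \emph{singular set} $S$, which is contained in the union of the edges.

Suppose that one of $u^e$, $u^i$ continues from a neighborhood of $x\in\der D$ to some ball centered at $x$. By \eqref{refl} and the local connectedness of the phases, the other one continues to the same ball, and \eqref{refl} holds there for every face containing $x$. Let $\sigma$ be an edge containing $x$, let $R_1,R_2$ be the reflections in its two faces, and put $T_\sigma=R_1R_2$. Comparing the formulas for $R_1$ and $R_2$, we find
\begin{equation}\label{rot}
g\circ T_\sigma=g\quad\text{for both germs $g$ at $x$}.
\end{equation}
The map $T_\sigma$ is a rotation about $\sigma$ by twice the dihedral angle, so it is not the identity. We use the same symbol for its linear part.

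For regular $x$, let $\rho(x)$ be the radius of the largest ball of $\RR^3$ centered at $x$ to which the germs at $x$ extend harmonically. This ball need not lie in $\om$. On $S$ we put $\rho=0$.

\begin{lemma}\label{radius}
(i) The function $\rho$ is finite, and it is $1$-Lipschitz on each segment contained in $\om$.

(ii) For regular $x$, let $\mathcal O(x)$ be the set of $\omega\in\Sph$ such that no germ at $x$ extends harmonically across the point $x+\rho(x)\omega$. Then $\mathcal O(x)$ is nonempty, compact, and invariant under $T_\sigma$ for every edge $\sigma$ containing $x$. Moreover,
\begin{equation}\label{desc}
\rho(x')\le|x'-x-\rho(x)\omega|\qquad\text{for $\omega\in\mathcal O(x)$ and $x'$ near $x$}.
\end{equation}
In particular $\rho$ has no positive local minimum.

(iii) Let $x$ be a regular point of an edge $\sigma$. Let $Z$ be a cone spanning $\RR^3$ such that $\rho(x+t\tau)\ge\rho(x)$ for $\tau\in Z$ and small $t>0$. Then $x$ is not a vertex, and $Z$ does not contain both directions of $\sigma$.
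\end{lemma}

\begin{proof}
(i) If $x$ is regular and $x'$ is near $x$, each germ at $x'$ is a restriction of a germ at $x$. Hence $\rho(x)-|x-x'|\le\rho(x')\le\rho(x)+|x-x'|$. The same holds for $x\in S$: the phases are cones near $x$, so a germ at $x'$ whose ball contained $x$ would continue $u^e$ or $u^i$ across $x$. Therefore $\rho$ is either finite and $1$-Lipschitz on segments, or identically infinite. In the latter case $u^e$ and $u^i$ are entire. Their difference vanishes on $\der D$, hence everywhere. Then $(k-1)\der_\nu u^i=0$ on $\der D$ and $u$ is constant, a contradiction.

(ii) Compactness is clear and invariance follows from \eqref{rot}. If \eqref{desc} failed, a germ at $x'$ would continue a germ at $x$ across $x+\rho(x)\omega$. It remains to see that $\mathcal O(x)\ne\emptyset$.

Each germ fails to extend across some point of $\der B_{\rho(x)}(x)$. This settles the case $x\notin\der D$. Let $x\in\der D$, assume $\mathcal O(x)=\emptyset$, and let $y$ be a point of the sphere where $u^e$ does not extend. Then $u^i$ extends at $y$. Let $R$ be the reflection in a face containing $x$. By the first formula in \eqref{refl}, $u^e$ does not extend at $Ry$, and so $u^i$ does. The second formula now extends $u^e$ at $y$, a contradiction.

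(iii) By \eqref{desc}, $\omega\cdot\tau\le0$ for $\omega\in\mathcal O(x)$ and $\tau\in Z$. If $\tau_0$ is the sum of three independent vectors of $Z$, then $\omega\cdot\tau_0<0$ on $\mathcal O(x)$. Thus the point $v$ of $\conv\mathcal O(x)$ closest to the origin is nonzero. It is fixed by the rotation of each edge containing $x$, so it is parallel to all these edges. Since also $v\cdot\tau\le0$ on $Z$, both claims follow.
\end{proof}

\subsection{Edges}
Let $\sigma$ be an edge with dihedral angle $\alpha$, and put $s=\pi-\alpha$, so that $0<|s|<\pi$. We use cylindrical coordinates $\zeta=x_1+ix_2=re^{i\theta}$, $z=x_3$, centered at an interior point of $\sigma$, in which the exterior phase is $\{|\theta|<(\pi+s)/2\}$. Near the origin $\gamma_D=\gamma(\theta)$.

A number $\lambda\ge0$ is an \emph{exponent} of $\sigma$ if $-(\gamma\phi')'=\lambda^2\gamma\phi$ has a nonzero $2\pi$-periodic solution. The monodromy matrix has determinant one and trace
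\[
2\cos\lambda\alpha\cos\lambda(2\pi-\alpha)-(k+k^{-1})\sin\lambda\alpha\sin\lambda(2\pi-\alpha).
\]
Setting the trace equal to $2$ gives the well-known equation (see \cite{BFI})
\begin{equation}\label{spec}
\sin^2\lambda\pi=\mu^2\sin^2\lambda s,\qquad \mu=\frac{k-1}{k+1},\quad 0<|\mu|<1.
\end{equation}
No exponent belongs to $\frac12+\ZZ$, and an integer $\lambda\ge0$ is an exponent if and only if $\lambda s\in\pi\ZZ$. The following separation of variables is justified in Appendix \ref{appA}.

\begin{lemma}\label{series}
Near the origin,
\begin{equation}\label{exp}
u^e=\sum_\lambda\re\big(\zeta^\lambda c_\lambda(r^2,z)\big),
\end{equation}
where $\lambda$ runs over the exponents, each $c_\lambda$ is analytic near $(0,0)$, and $c_0$ is real. The term of index $\lambda$ is the exterior part of the orthogonal projection of $u(r,\cdot,z)$, in $L^2(\gamma\,d\theta)$, on the eigenspace of $\lambda$. If this term is not identically zero, then $c_\lambda(0,\cdot)\not\equiv0$. The series and its derivatives converge absolutely and uniformly for all $\theta\in\RR$ and for $(r,z)$ in compact subsets of a small open half-disc $\{r>0,\ r^2+z^2<\delta^2\}$. A similar expansion holds for $u^i$.
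\end{lemma}

We call $\lambda$ \emph{active} if its term is not identically zero. The projections are analytic in $(r,z)$ for $r>0$, so this notion does not depend on the chosen point of $\sigma$.

The series continues $u^e$ analytically to all real $\theta$, and each term is recovered from the mean value over $\theta\in\RR$ of $e^{-i\lambda\theta}u^e$. In particular the terms are determined by $u$ in any thin sector. Also, $u^e$ extends across the origin if and only if the series is $2\pi$-periodic, that is, if and only if all active exponents are integers. Thus the interior points of an edge are all regular or all singular, and we speak of \emph{regular} and \emph{singular edges}.

\begin{lemma}\label{symbol}
Let $P$ be a differential operator of order $m\ge1$ with real polynomial coefficients and principal symbol $p$. Suppose that $Pu^e=0$ in a nonempty open subset of $\om\setminus D$. Let $\sigma$ be a singular edge and let $\eta=n_1+in_2$, where $n_1,n_2$ are orthonormal and normal to $\sigma$. Then $p(x,\eta)=0$ for all $x\in\sigma$.
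\end{lemma}

\begin{proof}
By analyticity $Pu^e=0$ in $\om\setminus D$. Let $\lambda$ be the least noninteger active exponent of $\sigma$. Take as origin a point of $\sigma$ where $c=c_\lambda(0,0)\ne0$. Such points are dense in $\sigma$. In the expansion \eqref{hom} of $u^e$ into homogeneous functions, the first term of noninteger degree is $\re(c\zeta^\lambda)$. Therefore the part of degree $\lambda-m$ of $Pu^e$ is
\[
\lambda(\lambda-1)\cdots(\lambda-m+1)\re\big(c\,p(0,\nabla\zeta)\,\zeta^{\lambda-m}\big).
\]
It vanishes, so $p(0,\nabla\zeta)=0$. Finally, $\eta$ is a multiple of $\nabla\zeta$ or of its conjugate.
\end{proof}

\subsection{Vertices}
\begin{proposition}\label{vertex}
Let $O$ be a vertex of $D$.

(i) If all the edges at $O$ are regular, then $O$ is a regular point.

(ii) Suppose that an edge $\sigma$ at $O$ is regular and that another edge at $O$ is singular. Then there is a ray $\ell$ from $O$, not parallel to $\sigma$, such that each of the rays $T_\sigma^j\ell$, $j\in\ZZ$, starts along a singular edge.
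\end{proposition}

\begin{proof}
Take $O$ as origin and expand $u=\sum_\beta U_\beta$ into homogeneous solutions, as in \eqref{hom}. In a conical neighborhood of an edge, the projection of $u$ on an angular eigenspace is the sum of the projections of the $U_\beta$, which have distinct degrees. Hence an edge is regular for $u$ if and only if it is regular for all the $U_\beta$.

Fix $\beta$ and let $\psi=U_\beta|_{\Sph}$. The edges at $O$ correspond to the corners of the spherical polygon $C_O\cap\Sph$. Let $S_\psi$ be the set of corners that are singular for $U_\beta$. At the other points $\psi$ has one or two real-analytic germs, which satisfy \eqref{refl} and \eqref{rot}. Let $\varrho(\omega)\le\pi$ be the radius of the largest open geodesic disc centered at $\omega$ to which they extend analytically, and put $\varrho=0$ on $S_\psi$. Let $d$ be the geodesic distance.

The intersection of two geodesic discs is connected, so the local arguments in Lemma \ref{radius}(i), (ii) apply with discs in place of balls. They show that $\varrho$ is $1$-Lipschitz. They also show that, if $0<\varrho(\omega)<\pi$, there is a nonempty set of points $y$ such that
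\begin{equation}\label{descs}
d(\omega,y)=\varrho(\omega),\qquad \varrho(\omega')\le d(\omega',y)\ \text{ for $\omega'$ near $\omega$},
\end{equation}
and that, when $\omega$ is a corner, this set is invariant under the rotation of the corresponding edge.

We claim that $\varrho=d(\cdot,S_\psi)$, where the distance from the empty set is $\pi$. The inequality $\le$ is clear. Suppose that $\varrho(\omega_0)<c\,d(\omega_0,S_\psi)$ for some $c\in(0,1)$, and let $\omega$ minimize $\varrho+c\,d(\cdot,\omega_0)$ on $\Sph$. Then $0<\varrho(\omega)<\pi$. By \eqref{descs}, moving from $\omega$ towards $y$ decreases this function. The contradiction proves the claim.

(i) Here $\varrho\equiv\pi$ for every $\beta$. The germs at two nearby exterior points $\omega,\omega'$ extend to $\Sph\setminus\{-\omega\}$ and $\Sph\setminus\{-\omega'\}$, and agree on the intersection. Hence the exterior part of $\psi$ is the restriction of a spherical harmonic, and $U^e_\beta$ is a harmonic polynomial. By \eqref{hom} and \eqref{bw}, the series of these polynomials converges in a ball about $O$.

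(ii) Choose $\beta$ with $S_\psi\neq\emptyset$, and let $\omega$ be the corner corresponding to $\sigma$. Suppose first that $\varrho(\omega)<\pi$. Take $y$ as in \eqref{descs}, and $\omega'\ne\omega$ on the arc from $\omega$ to $y$, close to $\omega$. There is $y'\in S_\psi$ with
\[
d(\omega',y')=\varrho(\omega')\le\varrho(\omega)-d(\omega,\omega').
\]
Since $d(\omega,y')\ge\varrho(\omega)$, we must have $y'=y$. So all the points $T^j_\sigma y$ belong to $S_\psi$, as required.

If $\varrho(\omega)=\pi$, then $S_\psi=\{-\omega\}$. The preceding argument, applied at a corner different from $\pm\omega$, gives two distinct points of $S_\psi$. Hence this case does not occur.
\end{proof}

\begin{corollary}\label{dich}
(i) If $S\ne\emptyset$, there are two nonparallel singular edges with a common endpoint.

(ii) If $D$ is admissible, then $S$ is either empty or the union of all the edges.
\end{corollary}

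\begin{proof}
By Proposition \ref{vertex}(i), $S$ is the union of the closed singular edges. An extreme point of $\conv S$ is a vertex at which no two singular edges are parallel. By Proposition \ref{vertex}(ii), at least two singular edges meet there. This proves (i).

For (ii), since the union of the edges is connected, it suffices to exclude the conclusion of Proposition \ref{vertex}(ii). Under (V1), all the edges at $O$ lie in a wedge of opening less than $\pi$ about $\sigma$, and such a wedge cannot contain the orbit of $\ell$. Under (V2), the orbit would consist of the two other edges. Then $T_\sigma$ would be a half-turn, and the three edges, hence the three faces, would be coplanar. Under (V3), the orbit is infinite.
\end{proof}

\begin{lemma}\label{killing}
Let $Y\ne0$ be a Killing field. Then $Yu^e\not\equiv0$. If $S\ne\emptyset$, then $q(Y)u^e\not\equiv0$ for every nonconstant real polynomial $q$.
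\end{lemma}

\begin{proof}
Let $S\ne\emptyset$ and $q(Y)u^e=0$. By Lemma \ref{symbol}, $Y$ is tangent to the two edges given by Corollary \ref{dich}(i). So it vanishes at their common endpoint, and it is an infinitesimal rotation about each of them. Hence $Y=0$.

Let $S=\emptyset$, and suppose that the Lie algebra $\mathfrak g$ of Killing fields annihilating $u^e$ is nonzero. By \eqref{rot} and analyticity, $\mathfrak g$ is invariant under all the $T_\sigma$. Assume that $\mathfrak g$ contains no nonzero constant field. Then it embeds in $\mathfrak{so}(3)$, so it is spanned by one screw field or it consists of the infinitesimal rotations about a point. The axis of the screw, or that point, is preserved by each $T_\sigma$. Take a vertex $O$ not on it, and let $O'$ be its point nearest to $O$. The rotations of the edges at $O$ all fix $O'$, which is impossible.

Therefore $\tau\cdot\nabla u^e=0$ for some unit vector $\tau$. Let $x$ minimize $\rho$ on $\der D$. Suppose that $x$ is interior to a face, and let $\omega\in\mathcal O(x)$. By \eqref{desc}, $\omega$ is normal to the face. The exterior germ is constant in the direction $\tau$, so it extends across every point of $\der B_{\rho(x)}(x)$ where $\tau$ is transversal. Hence $\omega\cdot\tau=0$, and $\tau$ is tangent to the face. Along the segment of the face through $x$ in the direction $\tau$, the exterior germs are translates of each other and $\rho$ is constant. We may thus assume that $x$ lies on an edge. This contradicts Lemma \ref{radius}(iii) with $Z=\der C_x$.
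\end{proof}

\section{Uniqueness: proof of Theorem \ref{uniq}}\label{sec4}
Assume that $\Lambda_{D_0}f=\Lambda_{D_1}f$ and $D_0\ne D_1$. Let $u_j$, $\rho_j$, $S_j$ correspond to $D_j$. Let $K$ be the closure of the symmetric difference of $D_0$ and $D_1$. It is a finite union of convex polytopes with nonempty interior. Let $\mathcal G\subset\mathcal U$ be the components of $\om\setminus(D_0\cup D_1)$ and of $\om\setminus K$, respectively, that are adjacent to $\der\om$. By unique continuation and the continuity of the $\rho_j$,
\begin{equation}\label{same}
u_0=u_1\ \text{ in }\mathcal U,\qquad \rho_0=\rho_1\ \text{ in }\overline{\mathcal U}\cap\om.
\end{equation}
By Corollary \ref{dich}(ii) there are three cases. We show that each is impossible.

\subsection{Both potentials are regular}
Let $S_0=S_1=\emptyset$. Let $x$ minimize $\min(\rho_0,\rho_1)$ on the compact set $W=\om\setminus\mathcal U\supset K$, and let $\delta>0$ be the minimum. By Lemma \ref{radius}(ii), $x\in\der W\subset K\cap\overline{\mathcal U}$. Hence $\rho_0(x)=\rho_1(x)=\delta$. Let $Z$ be the tangent cone of $K$ at $x$. Lemma \ref{radius}(iii) applies with this cone to both polyhedra, so $x$ is a vertex of neither.

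Suppose that $x$ is interior to an edge $\sigma$ of one polyhedron. If the other one has an edge along $\sigma$ near $x$, then $Z$ is invariant under translations along $\sigma$. If not, the two polyhedra differ near every point of $\sigma$ close to $x$. In both cases $Z$ contains the two directions of $\sigma$, against Lemma \ref{radius}(iii).

So near $x$ each $\der D_j$ is flat or empty. By \eqref{desc}, $Z$ lies in a half-space. This is possible only if exactly one of the boundaries, say $\der D_0$, contains $x$. Then $Z=\{\tau:\tau\cdot n\le0\}$ for a unit normal $n$ to the face, and the opposite open half-ball at $x$ lies in $\mathcal U$.

Let $g$ be the only germ of $u_1$ at $x$. By \eqref{desc}, it extends across all points of $\der B_\delta(x)$ except $x+\delta n$, where it does not. By \eqref{same} and \eqref{refl}, the germ of $u_0$ on the side of $K$ is a combination of $g$ and $g\circ R$ with nonzero coefficients. Hence it does not extend across $x-\delta n$. Thus $\rho_0(x-tn)\le\delta-t$ for small $t>0$, although $x-tn\in K$. This contradicts the definition of $\delta$.

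\subsection{One potential is regular and the other is singular}\label{mixed}
Let $S_1=\emptyset$ and let all the edges of $D_0$ be singular.

\textit{Step 1: $D_0$ is not contained in $D_1$.} This is the classical monotonicity argument (cf.\ \cite{Ale}). If $D_0\subset D_1$ and $k>1$, then
\[
\int_\om\gamma_{D_0}|\nabla u_0|^2\le\int_\om\gamma_{D_0}|\nabla u_1|^2\le\int_\om\gamma_{D_1}|\nabla u_1|^2 .
\]
The extreme terms are equal, because $u_0=u_1$ near $\der\om$. So $\nabla u_1=0$ in $D_1\setminus D_0$ and $u_1$ is constant, which is false. If $k<1$, exchange the indices in the display.

\textit{Step 2: a point where the boundaries meet.} By Step 1, $\mathcal G$ is a proper subset of the connected set $\om\setminus D_1$. Hence there is $x_0\in\der\mathcal G\cap(\der D_0\setminus D_1)$. By \eqref{same}, $\overline{\mathcal G}$ meets no edge of $D_0$, so $x_0$ is interior to a face $F$ of $D_0$. Follow a segment in $F$ from $x_0$ until it first meets $D_1$ or an edge of $F$. The segment stays in $\overline{\mathcal G}$. Its endpoint is therefore an interior point of $F$ which lies on $\der D_1$, and at which $u_0$ and $u_1$ have the same exterior germ.

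\textit{Step 3: moving along $F$.} Denote by $e_{j,x}$ the exterior germ of $u_j$ at $x$. Let $E$ be the set of interior points $x$ of $F$ for which there is an isometry $J$ of $\RR^3$ with
\[
Jx\in\der D_1,\qquad e_{0,x}=e_{1,Jx}\circ J .
\]
By Step 2, $E\neq\emptyset$. On $E$ we have $\rho_0\ge\delta:=\min_{\der D_1}\rho_1>0$, so $E$ stays away from the edges of $F$. Let $x_m\in E$ converge to $x$. Along a subsequence the isometries $J_m$ converge to some $J$, and for large $m$ we have $e_{0,x}=e_{1,Jx}\circ J_m$ in $B_{\delta/2}(x)$. Passing to the limit, $x\in E$. Thus $E$ is compact.

Choose $x\in E$ with $|x|$ maximal, and a corresponding $J$. Let $C$ be the tangent cone at $x$ of the polyhedron $J^{-1}D_1$. Let $\Gamma$ be the closure of the group generated by the rotations $T_\sigma$ of its edges through $x$; it is trivial if there are none. By \eqref{rot}, $e_{0,x}$ is invariant under $\Gamma$. Consider the compact set of directions
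\[
\mathcal N=\Sph\cap\bigcup_{T\in\Gamma}T(\der C).
\]
If $\tau\in T(\der C)$ is tangent to $F$, then $x+t\tau\in E$ for small $t>0$, with the isometry $JT^{-1}$. By the maximality of $|x|$, no vector of $\mathcal N$ tangent to $F$ satisfies $\tau\cdot x\ge0$. So $\mathcal N$ is disjoint from a closed half of a great circle.

Take this half-circle as the zero meridian, with its endpoints as poles. Longitude, measured eastwards, is then a continuous function on $\mathcal N$ with values in $(0,2\pi)$. Among the points of $\mathcal N$ of maximal longitude, let $y$ be the northernmost. Every geodesic arc in $\mathcal N$ issuing from $y$ starts with a strictly westward component or due south. The convex hull of such directions does not contain $0$.

On the other hand, $y$ lies on a side or at a corner of one of the polygons $\Sph\cap T(\der C)$. Hence $\mathcal N$ contains an arc issuing from $y$ together with its images under all powers of a nontrivial rotation about $y$. This rotation is the half-turn if $y$ is interior to a side, and has the form $TT_\sigma T^{-1}$ if $y$ is a corner. The initial directions of these arcs have $0$ in their convex hull, a contradiction.

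\subsection{Both potentials are singular}
Let all the edges of $D_0$ and $D_1$ be singular. Take a vertex $O$ of $\conv K$ as origin, and let $Z$ be the tangent cone of $K$ at $O$. The cone $\widehat Z=\conv Z$ is pointed and has nonempty interior.

Each point of $\om\setminus\conv K$ is joined to $\der\om$ by a segment that avoids $\conv K$, so it lies in $\mathcal U$. For a small ball $B$ about $O$, the set $B\setminus\widehat Z$ is connected, avoids $K$ and meets $\om\setminus\conv K$. Hence $B\setminus\widehat Z\subset\mathcal U$.

Let $\ell$ be an extreme ray of $\widehat Z$ and let $x\in\ell\cap B$, $x\ne O$. Near $x$, the set $K$ is nonempty and lies in a wedge of opening less than $\pi$. So at least one of the polyhedra has an edge along $\ell$. By \eqref{same}, $\rho_0(x)=\rho_1(x)=0$. We conclude that
\begin{equation}\label{common}
\text{each extreme ray of $\widehat Z$ starts along an edge of both polyhedra,}
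\end{equation}
and that the two wedges at this edge are different. In particular $O$ is a vertex of both polyhedra. Let $C_0,C_1$ be their cones at $O$.

\textit{Case 1: one of the cones, say $C_0$, satisfies (V3).} Use cylindrical coordinates about an extreme ray $\ell$. Choose $\theta_0$ so that a thin sector about $\{\theta=\theta_0\}$ lies in $\mathcal U$ and contains no face. Let $\theta_1<\theta_2$ and $\theta_1'<\theta_2'$ be the positions in $(\theta_0,\theta_0+2\pi)$ of the faces of $D_0$ and of $D_1$.

Let $\lambda>0$ be active for $u_0$. It is not an integer, because $s/\pi$ is irrational. The expansions of $u_0$ and $u_1$ have the same terms in the thin sector. So each wedge has an eigenfunction equal to $\re(ce^{i\lambda\theta})$ near $\theta_0$, with the same $c\ne0$. Near $\theta_0+2\pi$ the coefficient $c$ is replaced by $ce^{-2\pi i\lambda}$.

By \eqref{refl}, leaving the phase of $\theta_0$ through the face $\theta_j$ changes a coefficient $c$ into $a_*c+b_*\bar ce^{-2i\lambda\theta_j}$, where $(a_*,b_*)$ is $(a,b)$ or $(a',b')$ according to that phase. Computing the coefficient in $(\theta_1,\theta_2)$ from both ends, we get
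\[
e^{-2i\lambda\theta_1}-e^{-2i\lambda(\theta_2-\pi)}=\frac{a_*c}{b_*\bar c}\big(e^{-2\pi i\lambda}-1\big)\ne0 .
\]
The same identity holds for $\theta_1',\theta_2'$. A nonzero complex number is a sum of two numbers of modulus one in at most one way, up to order. Therefore
\[
e^{2i\lambda(\theta_1-\theta_1')}=e^{2i\lambda(\theta_2-\theta_2')}=1\qquad\text{or}\qquad e^{2i\lambda(\theta_1-\theta_2'+\pi)}=-1.
\]
As the wedges differ, all active exponents lie in $d_1\ZZ\cup d_2\ZZ$ for some $d_1,d_2>0$.

We claim that for $d>0$ only finitely many elements of $d\ZZ$ solve \eqref{spec}. We write this equation as
\[
\cos2\lambda\pi-\mu^2\cos2\lambda s=1-\mu^2 .
\]
The Skolem--Mahler--Lech theorem \cite{Lech} states that a finite sum $\sum_jb_jw_j^n$, with $b_j,w_j\in\mathbb C$, which vanishes for infinitely many $n\in\mathbb N$ vanishes on an infinite arithmetic progression. If the claim failed, the equation would thus hold for all $\lambda=\lambda_0+nd'$, $n\in\mathbb N$, with some $d'>0$. Since $\cos2\lambda\pi\ge1-2\mu^2>-1$ along this progression, $d'$ is rational. Then on a subprogression $\cos2\lambda\pi$ is constant while $\cos2\lambda s$ is dense in $[-1,1]$. This contradiction proves the claim.

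So only finitely many exponents are active, and $\prod_\lambda(\der_\theta^2+\lambda^2)u_0^e=0$, the product being over these exponents. This contradicts Lemma \ref{killing}.

\textit{Case 2: both cones satisfy (V1).} Let $C_j'$ be the convex one among $C_j$ and the closure of its complement. It is pointed. By \eqref{common}, $Z\subset\widehat Z\subset C_0'\cap C_1'$. The complement of $C_0'\cup C_1'$ is nonempty and avoids $Z$, so it has the same phase for both cones. Then the interior of $C_0'\cap C_1'$ also has the same phase for both. Hence $Z$ has empty interior, a contradiction.

\textit{Case 3: one cone, say $C_0$, satisfies (V2) but not (V1), and $C_1$ satisfies (V1) or (V2).} By \eqref{common}, $\widehat Z$ is the simplicial cone spanned by the three edges of $C_0$. Each face of $C_0$ is either a face of $\widehat Z$ or the complementary reflex sector in the same plane. At least one face is reflex, since (V1) fails. At most one is reflex, since two reflex faces would cross along the ray opposite to their common edge.

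Outside $\widehat Z$ the two cones agree, so the reflex face lies in $\der C_1$. It contains a line, so $C_1$ does not satisfy (V1). Thus $C_1$ has the same three edges and the same reflex face as $C_0$, and its other two faces are faces of $\widehat Z$. Hence $\der C_0=\der C_1$. As the cones agree outside $\widehat Z$, they are equal, a contradiction.

This completes the proof of Theorem \ref{uniq}.\qed

\section{On the shape derivative of the measurement}\label{sec5}
In this section $D$ is an arbitrary polyhedron, with vertices $V_1,\dots,V_n$.

\subsection{Deformations of a polyhedron}
Triangulate the faces by diagonals, and let $p_i$ be the continuous piecewise affine function on $\der D$ with $p_i(V_j)=\delta_{ij}$. Extend $p_i$ to a Lipschitz function with compact support in $\om$. For $v=(v_1,\dots,v_n)\in(\RR^3)^n$ put
\[
X_v=\sum_ip_iv_i,\qquad\Phi_v=I+X_v .
\]
For small $v$, $\Phi_v$ is a bi-Lipschitz map of $\om$ onto itself, equal to the identity near $\der\om$.

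Suppose that the points $V_i+v_i$ are the vertices of a polyhedron $D_v$ with the combinatorial structure of $D$. Then $\Phi_v$ maps each face injectively into the plane of the corresponding face of $D_v$, and boundary onto boundary. So it maps faces onto faces, and $\Phi_v(D)=D_v$. For two such vectors $v,v'$ we obtain
\begin{equation}\label{dh}
d_H(\der D_v,\der D_{v'})\le|v-v'| .
\end{equation}

Let $A_v=\gamma_D\det(D\Phi_v)(D\Phi_v)^{-1}(D\Phi_v)^{-T}$. The map $v\mapsto A_v$ is smooth near $0$ with values in $L^\infty$. Its derivative at $0$ in the direction $v$ is $\gamma_D\mathcal A_v$, where
\[
\mathcal A_v=(\dive X_v)I-DX_v-DX_v^T .
\]
Let $U_{v,f}$ solve $\dive(A_v\nabla U)=0$ with trace $f$. The operator $f\mapsto U_{v,f}$, from $H^{1/2}(\der\om)$ to $H^1(\om)$, depends continuously on $v$ in norm. A change of variables gives $\langle\Lambda_{D_v}f,g\rangle=\int_\om A_v\nabla U_{v,f}\cdot\nabla U_{v,g}$, and
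\begin{equation}\label{ale}
\langle\Lambda_{D_v}f-\Lambda_{D_{v'}}f,g\rangle=\int_\om(A_v-A_{v'})\nabla U_{v,f}\cdot\nabla U_{v',g}\,dx .
\end{equation}

\subsection{Injectivity of the derivative}
\begin{proposition}\label{inj}
Let $u$ be a nonconstant solution of \eqref{eq} and let $v\in(\RR^3)^n$. If
\begin{equation}\label{null}
\int_\om\gamma_D\mathcal A_v\nabla u\cdot\nabla U_{0,g}\,dx=0\qquad\text{for all }g\in H^{1/2}_{co}(\Sigma),
\end{equation}
then $X_v$ is tangent to all faces on which $X_v\cdot\nu$ is affine, provided that this is the case for every face; and then $v=0$.
\end{proposition}

Thus the hypotheses are \eqref{null} and the condition
\begin{equation}\label{flat}
X_v\cdot\nu\ \text{ is affine on each face},
\end{equation}
where $\nu$ is the outer normal, and the conclusion is $v=0$. Condition \eqref{flat} says that the faces remain plane to first order.

\begin{proof}
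Write $X=X_v$ and $\mathcal A=\mathcal A_v$.

\textit{Step 1: a reflection formula for the derivative.} Let $\dot u\in H^1_0(\om)$ solve
\begin{equation}\label{dot}
\int_\om\gamma_D(\nabla\dot u+\mathcal A\nabla u)\cdot\nabla\varphi\,dx=0,\qquad\varphi\in H^1_0(\om).
\end{equation}
By \eqref{null} this also holds for $\varphi=U_{0,g}$, so $\dot u$ has zero Cauchy data on $\Sigma$. Put $w=\dot u-X\cdot\nabla u$. For smooth $\varphi$ we have, in each phase,
\[
\mathcal A\nabla u\cdot\nabla\varphi=\dive\big((\nabla u\cdot\nabla\varphi)X\big)-\nabla(X\cdot\nabla u)\cdot\nabla\varphi-\nabla u\cdot\nabla(X\cdot\nabla\varphi).
\]
Insert this in \eqref{dot}, with $\varphi$ compactly supported in $\om$ away from the edges. The last term contributes zero by \eqref{eq}, and we get
\[
\int_{\om\setminus\der D}\gamma_D\nabla w\cdot\nabla\varphi\,dx+(k-1)\int_{\der D}h\,\nabla'u\cdot\nabla'\varphi=0,
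\]
where $h=X\cdot\nu$ and $\nabla'$ is the tangential gradient. So $w$ is harmonic in each phase, and $w=0$ in $\om\setminus D$ by unique continuation. The continuity of $\dot u$ and the last identity give the interior Cauchy data of $w$ on each face $F$:
\[
w=(1-k^{-1})\,h\,\der_\nu u^e,\qquad\der_\nu w=(1-k^{-1})\,\nabla'\cdot(h\nabla'u^e).
\]
In coordinates $(x',x_\nu)$ with $F\subset\{x_\nu=0\}$, let
\[
Y_F=h(x')\,\der_\nu-x_\nu\nabla'h\cdot\nabla'.
\]
By \eqref{flat} this is a Killing field. Let $R_F$ be the reflection in the plane of $F$. Since $u^e$ is harmonic, the right-hand side below has the same Cauchy data as $w$, and therefore
\begin{equation}\label{wform}
w=(1-k^{-1})\,(Y_Fu^e)\circ R_F\qquad\text{in $\Int D$, near the interior of $F$}.
\end{equation}

Fix an edge $\sigma$ with faces $F_\pm$, and write $Y_\pm$, $R_\pm$ for the corresponding fields and reflections. We shall prove that $X$ is tangent to both faces along $\sigma$. Assume that it is not.

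\textit{Step 2: $\sigma$ is not regular.} Otherwise \eqref{wform} gives $(Y_+u^e)\circ R_+=(Y_-u^e)\circ R_-$ in a ball centered on $\sigma$. We have $(Y_\pm u^e)\circ R_\pm=-Y_\pm(u^e\circ R_\pm)$, and $u^e\circ R_+=u^e\circ R_-$ by \eqref{rot}. Hence $(Y_+-Y_-)(u^e\circ R_+)=0$, and Lemma \ref{killing} gives $Y_+=Y_-$. On $\sigma$ these fields are the components of $X$ along two independent normals, so both vanish there. This contradicts our assumption.

\textit{Step 3: a recurrence at a singular edge.} Use the coordinates and the series of Lemma \ref{series}, with $F_\pm=\{\theta=\pm(\pi+s)/2\}$. Continue the two expressions \eqref{wform} through the interior sector. At the angle $\pi-\theta$ they give
\begin{equation}\label{two}
(Y_+u^e)(r,\theta+s,z)=(Y_-u^e)(r,\theta-s,z),
\end{equation}
and by analyticity this holds for all $\theta\in\RR$.

The complex numbers $n_+=-e^{is/2}$ and $n_-=e^{-is/2}$ represent unit normals to $F_\pm$. Let $h_\pm(z)$ be the components of $X$ along them on $\sigma$. They are real affine functions, not both zero. For an affine function $H(z)$ put
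\[
L^-[H]=H\der_\zeta-\tfrac12H'\bar\zeta\,\der_z,\qquad L^+[H]=H\der_{\bar\zeta}-\tfrac12H'\zeta\,\der_z .
\]
These operators respectively lower and raise the frequency in $\theta$ by one, and
\[
Y_\pm=n_\pm L^-[h_\pm]+\bar n_\pm L^+[h_\pm]+q_\pm\der_\theta
\]
with constants $q_\pm$.

Write $u^e=\sum_{\kappa\in\RR}e_\kappa$, where $e_0=c_0$, $e_\lambda=\frac12\zeta^\lambda c_\lambda$ and $e_{-\lambda}=\overline{e_\lambda}$ for positive exponents $\lambda$, and $e_\kappa=0$ for all other $\kappa$. The component of frequency $\kappa$ in \eqref{two} is
\begin{equation}\label{rec}
L^-[H_{\kappa+1/2}]e_{\kappa+1}+L^+[H_{\kappa-1/2}]e_{\kappa-1}=m_\kappa e_\kappa,\qquad H_t=e^{its}h_++e^{-its}h_-,
\end{equation}
with constants $m_\kappa$. If $2\kappa\notin\ZZ$, we may discard in \eqref{rec} the terms of negative index. Indeed, they are $r^{-\kappa}$ times a function meromorphic at $r=0$, while the others are $r^{\kappa}$ times such a function.

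Let $\lambda>0$ be active, with $\lambda\notin\ZZ$ or $\lambda\ge2$, and suppose that $\lambda-1$ and $\lambda-2$ are not active exponents. Then \eqref{rec} with $\kappa=\lambda-1$ gives $L^-[H_{\lambda-1/2}]e_\lambda=0$. Dividing by $\zeta^{\lambda-1}$ and letting $r\to0$, we get $H_{\lambda-1/2}(z)\,c_\lambda(0,z)=0$. So $H_{\lambda-1/2}\equiv0$. As $h_\pm$ are real, it follows that
\begin{equation}\label{res}
(2\lambda-1)s\in\pi\ZZ,\qquad h_-=\pm h_+ .
\end{equation}

\textit{Step 4: active exponents are isolated.} Let $\lambda$ be a noninteger exponent satisfying \eqref{res}. The least noninteger active exponent is one such. We claim that
\begin{equation}\label{nos}
s,\ 2s,\ 3s\notin\pi\ZZ .
\end{equation}
If $|s|=\pi/2$ or $|s|=\pi/3$, then \eqref{res} gives $2\lambda\in\ZZ$, which is impossible. If $|s|=2\pi/3$, then $\lambda=(3j+2)/4$ with $j$ odd. Then $\sin^2\lambda\pi=\frac12$ and $\sin^2\lambda s=\frac14$, against \eqref{spec}. This proves \eqref{nos}.

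For $j=1,2$, \eqref{res} and \eqref{nos} give
\[
\sin^2(\lambda+j)s-\sin^2\lambda s=\sin(js)\sin\big((2\lambda+j)s\big)=\pm\sin(js)\sin\big((j+1)s\big)\ne0 .
\]
By \eqref{spec}, neither $\lambda+1$ nor $\lambda+2$ is an exponent. Arguing by induction in increasing order, we see that every noninteger active $\lambda$ meets the hypothesis leading to \eqref{res}, and so has this property.

By \eqref{nos}, distinct integer exponents differ by at least $4$. A positive active one would satisfy \eqref{res} and $\lambda s\in\pi\ZZ$, hence $s\in\pi\ZZ$. So there is none.

Thus $e_{\lambda+1}=e_{\lambda+2}=0$ for every active $\lambda\ge0$, and \eqref{rec} with $\kappa=\lambda+1$ gives $L^+[H_{\lambda+1/2}]e_\lambda=0$. By \eqref{res}, $H_{\lambda+1/2}$ is a constant multiple of $H:=h_+\not\equiv0$. The constant is nonzero, because $(2\lambda+1)s$ is congruent modulo $\pi$ to $2s$ if $\lambda>0$, and to $s$ if $\lambda=0$. Hence
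\begin{equation}\label{raise}
L^+[H]e_\lambda=0\qquad\text{for all }\lambda\ge0 .
\end{equation}

\textit{Step 5: a differential equation for $u^e$.} Let $Y_j=H\der_{x_j}-H'x_j\der_z$ for $j=1,2$, and $M=Y_1^2+Y_2^2$. Then $2L^\pm[H]=Y_1\pm iY_2$ and $[Y_1,Y_2]=-H'^2\der_\theta$, so
\[
4L^-[H]L^+[H]=M-iH'^2\der_\theta .
\]
Since $M$ commutes with $\der_\theta$, \eqref{raise} shows that the real operator $M^2+H'^4\der_\theta^2$ annihilates each $e_\lambda$ and its conjugate. So it annihilates $u^e$.

Apply Lemma \ref{symbol} to any singular edge of $D$, with unit tangent $\tau$. Along it $(Y_1\cdot\eta)^2+(Y_2\cdot\eta)^2=0$. This is a product of two affine functions, so for one of the vectors $\xi=(1,\pm i,0)$,
\[
H(z)\,\xi\cdot\eta-H'(\xi\cdot x)\,\eta_3=0\quad\text{along the edge}.
\]
If $H'=0$, then $\xi\cdot\eta=0$. If $H'\ne0$, we differentiate in the direction $\tau$ and obtain, with $\mathbf e=(0,0,1)$,
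\[
0=\tau_3\,\xi\cdot\eta-(\xi\cdot\tau)\eta_3=(\mathbf e\times\xi)\cdot(\tau\times\eta)=\pm\,\xi\cdot\eta .
\]
In both cases $\eta_1^2+\eta_2^2=0$. As $\eta\cdot\eta=0$, we get $\eta_3=0$. So every singular edge is parallel to $\sigma$, which contradicts Corollary \ref{dich}(i).

\textit{Step 6: conclusion.} We have shown that $X$ is tangent to each face along its sides. In particular $v_i=X(V_i)$ is orthogonal to the normals of all the faces at $V_i$. These normals span $\RR^3$, so $v=0$.
\end{proof}

\section{Lipschitz stability: proof of Theorem \ref{stab}}\label{sec6}
Suppose that one of the two assertions fails. Then there are $D_j\ne D_j'$ in $\mathfrak D$ and $f_j\in\mathfrak F_N$, with $\|f_j\|_{H^{1/2}(\der\om)}=1$, such that
\begin{equation}\label{contra}
\|\Lambda_{D_j}f_j-\Lambda_{D_j'}f_j\|_\Sigma\le j^{-1}d_H(\der D_j,\der D_j'),
\end{equation}
and either $d_H(\der D_j,\der D_j')\to0$ or all the elements of $\mathfrak D$ are admissible.

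Along a subsequence, $D_j\to D$ and $D_j'\to D'$ in $\mathfrak D$, and $f_j\to f$ weakly in $H^{1/2}(\der\om)$ and strongly in $L^2(\der\om)$. The limit $f$ has zero mean and $\|f\|_{L^2(\der\om)}\ge1/N$, so it is not constant. By \eqref{contra} and the continuous dependence noted in Section \ref{sec5}, $\Lambda_Df=\Lambda_{D'}f$. Hence $D=D'$, by assumption in the first case and by Theorem \ref{uniq} in the second.

The faces, edges and vertices of a polyhedron are determined by the underlying set. So for large $j$ we can write $D_j=D_{v_j}$ and $D_j'=D_{v_j'}$, with $v_j,v_j'\to0$ and $\varepsilon_j=|v_j-v_j'|>0$. We may assume that $(v_j-v_j')/\varepsilon_j\to v$, with $|v|=1$.

Let us check \eqref{flat}. Fix three noncollinear vertices of a face, and a fourth vertex of the same face. The determinant expressing the coplanarity of the four displaced points is a polynomial in the displacements, and it vanishes at $v_j$ and $v_j'$. Hence its derivative at $0$ in the direction $v$ is zero. This means that the normal displacement of the fourth vertex is given by the affine function interpolating those of the first three. Thus \eqref{flat} holds.

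Finally, $(A_{v_j}-A_{v_j'})/\varepsilon_j\to\gamma_D\mathcal A_v$ in $L^\infty(\om)$. Moreover $U_{v_j,f_j}\to u=U_{0,f}$ weakly in $H^1(\om)$, and $U_{v_j',g}\to U_{0,g}$ strongly for each $g\in H^{1/2}_{co}(\Sigma)$. Divide \eqref{ale} by $\varepsilon_j$ and use \eqref{dh} and \eqref{contra}. In the limit we obtain \eqref{null}. Proposition \ref{inj} gives $v=0$, a contradiction.\qed

\appendix
\section{Expansions at vertices and edges}\label{appA}
Let $u$ be a solution near $\overline{B_\delta(0)}$, where $\gamma=\gamma_D$ is homogeneous of degree zero. The self-adjoint operator $-\gamma^{-1}\dive_{\Sph}(\gamma\nabla_{\Sph}\cdot)$ on $L^2(\Sph,\gamma)$ has discrete spectrum, which we write as $\{\beta(\beta+1)\}$ with $\beta\ge0$. By the min--max principle its counting function grows polynomially.

The coefficient of $u$ along an eigenfunction is a bounded solution of Euler's equation in $|x|$, hence a multiple of $|x|^\beta$. The corresponding term is a weak solution, and by Bessel's inequality its norm in $L^2(B_\delta(0))$ is bounded independently of the eigenfunction. The local boundedness of solutions \cite[Theorem 8.17]{GT} and homogeneity give
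\begin{equation}\label{hom}
u=\sum_\beta U_\beta,\qquad|U_\beta(x)|\le C(2|x|/\delta)^\beta,
\end{equation}
with $U_\beta$ a solution homogeneous of degree $\beta$. The same bound holds for each single term of the expansion in any orthogonal basis of eigenfunctions.

We also use the following consequence of Chebyshev's inequality. For each ball $B\subset\RR^d$ there is $C_B$ such that every homogeneous polynomial $P$ of degree $j$ satisfies
\begin{equation}\label{bw}
|P(y)|\le(C_B|y|)^j\sup_B|P|,\qquad y\in\mathbb C^d .
\end{equation}

\begin{proof}[Proof of Lemma \ref{series}]
Let $\phi$ run over an orthonormal basis of angular eigenfunctions, and let $\lambda$ be the exponent of $\phi$. Let $C_j^{(\lambda+1/2)}$ be the Gegenbauer polynomials, and put
\[
P_{\lambda,j}(r^2,z)=|x|^jC_j^{(\lambda+1/2)}(z/|x|),\qquad j\ge0 .
\]
The functions $r^\lambda\phi(\theta)P_{\lambda,j}$ are $H^1_{loc}$ solutions, homogeneous of degree $\lambda+j$. The Gegenbauer polynomials are complete and orthogonal for the weight $(1-t^2)^\lambda$, so the restrictions of these functions to $\Sph$ form an orthogonal basis of $L^2(\Sph,\gamma)$. Expand $u$ in this basis. By \eqref{hom}, each term is bounded by $C2^{-\lambda-j}$ in $B_{\delta/4}(0)$.

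In the exterior sector a term has the form $\re(c\,\zeta^\lambda)P_{\lambda,j}$, with $c$ real if $\lambda=0$. The positive exponents are bounded away from zero, so the amplitude of a sinusoid of frequency $\lambda$ is at most a fixed multiple of its supremum on the sector. Hence $|c\,r^\lambda P_{\lambda,j}|\le C2^{-\lambda-j}$. This gives absolute and uniform convergence for all real $\theta$. The terms are harmonic for $r>0$, so the same holds for the derivatives.

For fixed $\lambda$, the sum over $\phi$ and $j$ of the polynomials $cP_{\lambda,j}$ defines $c_\lambda$, which is analytic near $(0,0)$ by \eqref{bw}. Since $P_{\lambda,j}(0,z)$ is a nonzero multiple of $z^j$, the function $c_\lambda(0,\cdot)$ vanishes identically only if $c_\lambda$ does. The interior sector is treated in the same way.
\end{proof}

\section{An inclusion with invisible edges}\label{appB}
\begin{proof}[Proof of Proposition \ref{example}]
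For $g\in H^{1/2}(\der Q)$, let $v_g$ be the harmonic function in $Q$ with trace $g$, and let $w_g$ be the solution for $\gamma_D$ with the same trace. On $H^{1/2}(\der Q)/\RR$ consider the quadratic forms
\[
E_0(g)=\int_Q|\nabla v_g|^2,\qquad E_1(g)=\int_Q\gamma_D|\nabla w_g|^2 .
\]
The first defines a Hilbert norm. By the Dirichlet principle,
\[
(k-1)\int_D|\nabla w_g|^2\le E_1(g)-E_0(g)\le(k-1)\int_D|\nabla v_g|^2 .
\]
So $E_1-E_0$ is positive and compact with respect to $E_0$, and it has an eigenvalue $k'-1>0$. For an eigenvector $g$, the nonconstant functions $v=v_g$ and $w=w_g$ satisfy
\[
w=v,\qquad\der_\nu w=k'\der_\nu v\qquad\text{on }\der Q .
\]
The reflections in adjacent faces of $Q$ commute. Hence $w-v$ extends by odd reflections, and $w-k'v$ by even reflections, to harmonic functions in a neighborhood of $\der Q$. Thus $w$ extends to a solution for $\gamma_D$ near the closure of a slightly larger open cube $\om$. The function equal to $v$ in $Q$ and to $w$ in $\om\setminus Q$ is a solution for $1+(k'-1)\chi_Q$. It remains to take $f=w|_{\der\om}$.
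\end{proof}

\end{document}
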